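\documentclass[10pt]{amsart}
\usepackage{amssymb,array}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{ThmI}{Theorem I (Ahn and Kwon \cite{AK})}
\newtheorem*{ThmII}{Theorem II (Liu \cite{Liu})}
\newtheorem*{ThmIII}{Theorem III (announced; see \cite{ERH})}
\newtheorem*{Rk}{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}

\begin{document}
\title[The sum of the least prime ideals]{An explicit upper bound for the sum of the least prime ideals in the Chebotarev density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a Galois extension of number fields with group $G$, where $L\neq\Q$. For $g\in G$ let $\cN(g)$ be the least norm of an unramified prime ideal of degree one whose Frobenius class contains $g$. Ahn and Kwon proved that $\cN(g)\le d_L^{12577}$, and the extended Riemann hypothesis gives $\cN(g)\ll(\log d_L)^2$. We show that the latter bound holds for the sum over the whole group:
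$\sum_{g\in G}\cN(g)\le 16(\log d_L)^2$.
The constant may be replaced by $1+o(1)$ as the root discriminant grows, and the order of magnitude is correct to within a factor $\log\log d_L$. The proof uses the extended Riemann hypothesis and Artin holomorphy, whose proofs were recently announced. We also give a version that needs only a zero-free half-plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $L/K$ is a Galois extension of number fields with group $G$, and $L\ne\Q$. We write $n_L$ for the degree of $L$ over $\Q$, $d_L$ for the absolute value of its discriminant, and $N$ for the absolute norm. Put $\lambda_L=n_L^{-1}\log d_L$, so that $\lambda_L\ge\frac12\log3$ by Minkowski's inequality. For a conjugacy class $C$ of $G$, let $P(C)$ be the set of prime ideals $\fp$ of $K$ that have degree one over $\Q$, are unramified in $L$, and have Artin symbol $C$. This set is not empty, by the Chebotarev density theorem. For $g\in C$ we put
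$$\cN(g)=\min\{N\fp \mid \fp\in P(C)\}.$$
Lagarias, Montgomery, and Odlyzko \cite{LMO} bounded $\cN(g)$ by a fixed power of $d_L$. The following is an explicit form of their theorem.

\begin{ThmI}
For every $g\in G$ we have $\cN(g)\le d_L^{12577}$.
\end{ThmI}

Kadiri and Wong \cite{KW} lowered the exponent to $310$. For large $d_L$, Zaman \cite{Za} obtained $40$, and Kadiri, Ng, and Wong \cite{KNW} obtained $16$. (See also \cite{CLOZ}.) Two results of 2026 give far more. The first extends work of OpenAI on Dirichlet $L$-functions.

\begin{ThmII}
No Dedekind zeta function has a zero with $\Re s>\frac78$.
\end{ThmII}

This leads to $\cN(g)\ll(\log d_L)^8$. (See \cite{FSW} for the effective Chebotarev theorem that follows from a zero-free half-plane.) The second is the extended Riemann hypothesis (ERH), together with Artin's holomorphy conjecture.

\begin{ThmIII}
All nontrivial zeros of $\zeta_L(s)$ have real part $\frac12$, and $L(s,\chi,L/K)$ is entire for every nontrivial irreducible character $\chi$ of $G$.
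\end{ThmIII}

Theorems II and III are taken from recent preprints whose proofs we have not checked. A reader who prefers to do so may regard them as hypotheses. Theorems \ref{T1} and \ref{T2} below, and their consequences, depend on Theorem III. Theorem \ref{T3} does not.

With Theorem III, the bounds to improve on are those that used to be conditional. Lagarias and Odlyzko \cite{LO} deduced $\cN(g)\ll(\log d_L)^2$ from ERH, and Bach and Sorenson \cite{BS} deduced
\begin{equation}\label{BS}
\cN(g)\le(4\log d_L+2.5n_L+5)^2,\qquad \cN(g)\le(1+o(1))(\log d_L+2n_L)^2 .
\end{equation}
(See also \cite{GM}, and \cite{CMQR} for a better constant for arithmetic progressions.) Fiori \cite{Fi} showed that the exponent $2$ cannot be lowered. V.~K.~Murty \cite{Mu} conjectured that a factor $|C|$ can be saved. Savings of this kind were deduced from ERH and Artin holomorphy in \cite{Be} and \cite{FJ}.

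These results treat one class, or one union of classes, at a time. At best they bound the $j$-th largest of the numbers $\cN(g)$ by $O((\log d_L)^2/j)$, and summing over $j$ loses a factor $\log|G|$. We show that nothing is lost: the sum of all the $\cN(g)$ obeys the bound that was known for one of them.

\begin{Thm}\label{T1}
For every Galois extension $L/K$ with $L\neq\Q$ we have
$$\sum_{g\in G}\cN(g)\le 16(\log d_L)^2 .$$
For all but finitely many $L$, the constant $16$ can be replaced by $3$.
\end{Thm}

This sharpens the first bound of \eqref{BS} for every field. It also contains Murty's bound in the explicit form $\cN(g)\le16(\log d_L)^2/|C|$. In the shape of Theorem I it reads as follows.

\begin{Cor}\label{C1}
We have $\sum_{g\in G}\cN(g)\le d_L^{2}$, with equality for $\Q(\sqrt{-3})/\Q$.
\end{Cor}

The same method gives a more general inequality, with leading constant $1$.

\begin{Thm}\label{T2}
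Let $\alpha,\beta\colon G\to[0,\infty)$ satisfy $\beta(g)\alpha(g')\le\cN(gg')$ for all $g,g'\in G$. Then
$$\sum_{g\in G}\alpha(g)\sum_{g\in G}\beta(g)\le\bigl\{\log d_L+4n_L\log(3\lambda_L+21)\bigr\}^2 .$$
\end{Thm}

The right side is always $O((\log d_L)^2)$. Taking for $\alpha$ the indicator function of $1$, and $\beta=\cN$, we obtain
$$\sum_{g\in G}\cN(g)\le(1+o(1))(\log d_L)^2\qquad(\lambda_L\to\infty).$$
For example, if $q\not\equiv2\pmod4$, then the mean of the least primes in the reduced classes modulo $q$ is at most $(1+o(1))\varphi(q)(\log q)^2$. This should be compared with Tur\'an's bound $\varphi(q)(\log q)^{2+\varepsilon}$ for almost all classes \cite{Tu}. Taking multiples of the indicator functions of two nonempty sets $A,B\subseteq G$, we find $g\in AB$ with $\cN(g)\ll(\log d_L)^2/(|A||B|)$.

Our last result needs neither ERH nor any new case of Artin's conjecture.

\begin{Thm}\label{T3}
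Suppose that $\zeta_L(s)\ne0$ for $\Re s>\theta$, where $\frac12\le\theta<1$. Let $H$ be a subgroup of $G$ whose irreducible characters are all monomial, for instance a nilpotent subgroup. Then
$$\sum_{g\in H}\cN(g)^{2(1-\theta)}\ll(\log d_L)^2$$
with an absolute, effectively computable constant. By Theorem II one may take $\theta=\frac78$ for every $L$.
\end{Thm}

\begin{Rk}\rm
Theorem \ref{T2} is best possible up to a constant factor: take $K=\Q$ and $\alpha=\beta=1$, and let $L$ run through an infinite class field tower of a quadratic field. For Theorem \ref{T1} a small gap remains. If $K=\Q$ and $L=\Q(e^{2\pi i/\ell})$ with $\ell$ prime, the $\cN(g)$ are $\ell-1$ distinct primes, so
$$\sum_{g\in G}\cN(g)\ge\bigl(\tfrac12+o(1)\bigr)\frac{(\log d_L)^2}{\log\log d_L}.$$
We do not close this gap. An upper bound $o((\log d_L)^2)$ would improve the order of the bound that ERH gives for the least quadratic nonresidue. Nor do we determine the best constant valid for all $L$, which lies between $9/(\log3)^2=7.45\cdots$ and $16$.
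\end{Rk}

The proofs rest on the positivity in Weil's explicit formula \cite{We}. We use it as Odlyzko, Serre, and Poitou did for discriminants (\cite{Po}, \cite{Od}), and as Belabas, Diaz y Diaz, and Friedman did for class groups \cite{BDF}. The new ingredient is the kernel, which changes sign once and has a different length at each element of the group.

\section{Outline of the method}\label{S2}

Let $H$ be a subgroup of $G$, $m$ its order, and $E$ its fixed field. Let $0\le\kappa<\frac12$. In Sections \ref{S2}--\ref{S4} we assume that $\zeta_L(s)\neq0$ for $\Re s>\frac12+\kappa$, and that $L(s,\chi)=L(s,\chi,L/E)$ is entire for every nontrivial irreducible character $\chi$ of $H$. Since $\zeta_L(s)=\prod_\chi L(s,\chi)^{\chi(1)}$, the nontrivial zeros of each $L(s,\chi)$ then satisfy $|\Re\rho-\frac12|\le\kappa$. We write $x_+=\max(x,0)$. The steps are the following.

\begin{itemize}
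\item[$(i)$] A \emph{kernel} is a function $\Psi\colon H\times\R\to\R$, compactly supported and piecewise smooth in the second variable, such that $v\Psi(g,v)\ge0$. Put
$$\Phi(\sigma,u)=\sum_{g\in H}\int_\R\Psi(\sigma g,v+u)\Psi(g,v)\,dv,\qquad M=\Phi(1,0).$$
For $u\ge0$ the integrand can be negative only when $-u<v<0$. So if
$$X(\sigma,u)=\sum_{g\in H}\int_{-u}^0\Psi(\sigma g,v+u)\,|\Psi(g,v)|\,dv,$$
then $\Phi(\sigma,u)\ge-X(\sigma,u)$. In particular $\Phi(\sigma,0)\ge0$. For $u\ge0$ we also put
$$D(u)=\Phi(1,u)+X(1,u),\qquad Y(u)=\frac{2e^{-u/2}}{\cosh\kappa u}\max_{\sigma\in H}X(\sigma,u).$$
\item[$(ii)$] The kernel is \emph{admissible} if $X(\sigma,u)=0$ whenever $u\ge\log\cN(\sigma)$. Then every unramified prime ideal of degree one enters the explicit formula with a favourable sign (Section \ref{S3}).
\item[$(iii)$] The function $\Phi$ is positive definite, so the zeros also enter with a favourable sign. Hence the contribution of the pole cannot be very negative (Section \ref{S4}).
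\item[$(iv)$] We choose an admissible kernel for which the pole contributes $-M^2$. This forces $M$ to be at most about $\log d_L$ (Section \ref{S5}), while $M^2$ is about $\sum_g\cN(g)$ (Section \ref{S6}).
\end{itemize}

\section{Prime ideals in $P(C)$}\label{S3}

In this section we estimate the sum over prime ideals that will occur in the explicit formula. Put
$$\Phi^\sharp(\sigma,u)=\frac1{\cosh\kappa u}\sum_{\tau\in H}\Phi(\tau\sigma\tau^{-1},u).$$
By $(i)$,
\begin{equation}\label{sharp}
-2e^{-u/2}\Phi^\sharp(\sigma,u)\le mY(u)\qquad(u\ge0).
\end{equation}
For each prime ideal $\fq$ of $E$ fix a prime ideal of $L$ above it, with inertia group $I_\fq\subseteq H$ and a Frobenius element $\sigma_\fq\in H$. Let
$$\mathcal P=-2\sum_{\fq}\sum_{j\ge1}\frac{\log N\fq}{N\fq^{j/2}}\,\frac1{|I_\fq|}\sum_{\iota\in I_\fq}\Phi^\sharp(\sigma_\fq^j\iota,\,j\log N\fq).$$

\begin{Lem}\label{primes}
For an admissible kernel,
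$$\mathcal P\le n_L\sum_p\sum_{k\ge2}Y(k\log p)\log p+2(\sup Y)\log d_L .$$
\end{Lem}

\begin{proof}
Fix $p^k$ with $k\ge2$. The sum of $\log N\fq$ over the pairs $(\fq,j)$ with $N\fq^j=p^k$ is at most $[E:\Q]\log p$. By \eqref{sharp}, such pairs account for the first term.

In the remaining pairs $j=1$ and $N\fq$ is a rational prime $p$. Let $\fp$ be the prime ideal of $K$ below $\fq$, so that $N\fp=p$. Suppose first that $\fp$ is unramified in $L$. Then $I_\fq$ is trivial and $\sigma_\fq$ is also a Frobenius element over $K$. Hence $\cN(\sigma)\le p$ for every conjugate $\sigma$ of $\sigma_\fq$. Admissibility gives $\Phi^\sharp(\sigma_\fq,\log p)\ge0$, and the term is not positive.

Suppose now that $\fp$ ramifies in $L$. The term is at most $m(\log N\fq)\sup Y$. Each prime ideal $\fQ$ of $L$ above $\fq$ has $e(\fQ/p)\ge2$. It therefore divides the different of $L$ to order at least $e(\fQ/p)-1\ge\frac12e(\fQ/\fq)$. Since $\sum_{\fQ\mid\fq}e(\fQ/\fq)\log N\fQ=m\log N\fq$, the sum of $m\log N\fq$ over these $\fq$ is at most $2\log d_L$.
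\end{proof}

\section{The explicit formula}\label{S4}

For an irreducible character $\chi$ of $H$, let $A(\chi)=d_E^{\chi(1)}N\mathfrak f(\chi)$, where $\mathfrak f(\chi)$ is the Artin conductor. Let $\delta(\chi)$ be $1$ if $\chi$ is trivial and $0$ otherwise, and put $\chi(\fq^j)=|I_\fq|^{-1}\sum_{\iota\in I_\fq}\chi(\sigma_\fq^j\iota)$. For a real place $\omega$ of $E$, let $c_\omega\in H$ generate a decomposition group above $\omega$.

Let $F$ be continuous, piecewise smooth and compactly supported, with $F(-u)=\overline{F(u)}$, and put $\widehat F(s)=\int_\R F(u)e^{(s-1/2)u}du$. Weil's formula \cite{We}, with the archimedean terms written as in \cite{Po}, is
\begin{align}
\sum_\rho\widehat F(\rho)={}&\delta(\chi)\{\widehat F(0)+\widehat F(1)\}+F(0)\log A(\chi)
-2\Re\sum_{\fq,j}\frac{\log N\fq}{N\fq^{j/2}}\chi(\fq^j)F(j\log N\fq)\notag\\
&-[E:\Q]\chi(1)\left\{c_0F(0)-\int_0^\infty\frac{F(0)-\Re F(u)}{2\sinh(u/2)}\,du\right\}\label{weil}\\
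&-\sum_\omega\chi(c_\omega)\int_0^\infty\frac{\Re F(u)}{2\cosh(u/2)}\,du.\notag
\end{align}
Here $\rho$ runs over the nontrivial zeros of $L(s,\chi)$, and $c_0=\log(8\pi e^\gamma)=3.80138\cdots$, where $\gamma$ is Euler's constant. We apply \eqref{weil} to
$$F_\chi(u)=\frac1{\cosh\kappa u}\sum_{\sigma\in H}\overline\chi(\sigma)\Phi(\sigma,u),$$
which has the required symmetry because $\Phi(\sigma^{-1},-u)=\Phi(\sigma,u)$. The orthogonality relations give
\begin{equation}\label{orth}
\sum_\chi\chi(\sigma)F_\chi(u)=\Phi^\sharp(\sigma,u).
\end{equation}

\begin{Lem}\label{zeros}
If $|\Re s-\frac12|\le\kappa$, then $\Re\widehat F_\chi(s)\ge0$.
\end{Lem}

\begin{proof}
Let $\varrho$ be a unitary representation with character $\overline\chi$. For real $t$ put $x_g=\int_\R\Psi(g,v)e^{itv}dv$ and $Z=\sum_gx_g\varrho(g)$. As $\overline{\widehat F_\chi(s)}=\widehat F_\chi(1-\overline s)$, we have
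$$\Re\widehat F_\chi\bigl(\tfrac12\pm\kappa+it\bigr)=\int_\R F_\chi(u)\cosh(\kappa u)e^{itu}du
=\sum_{g,g'}\overline\chi(g'g^{-1})x_{g'}\overline{x_g}=\operatorname{tr}(ZZ^*)\ge0 .$$
The harmonic function $\Re\widehat F_\chi$ tends to $0$ at infinity in the strip, so it is nonnegative inside the strip as well.
\end{proof}

\begin{Lem}\label{cond}
We have $\sum_\chi F_\chi(0)\log A(\chi)\le M\log d_L$.
\end{Lem}

\begin{proof}
The left side equals $\sum_\sigma\Phi(\sigma,0)f(\sigma)$, where
$$f=\sum_\chi\overline\chi\log A(\chi)=r_H\log d_E+\sum_\fq a_\fq\log N\fq .$$
Here $r_H$ is the regular character, and $a_\fq$ is induced from the Artin character of a decomposition group at $\fq$. By its definition the Artin character is $\le0$ away from the identity \cite[Chap.~VI]{Se}. Thus $f(\sigma)\le0$ for $\sigma\ne1$, while $\Phi(\sigma,0)\ge0$. Finally $f(1)=\log d_L$, by the conductor-discriminant formula.
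\end{proof}

Put $\psi(v)=\sum_g\Psi(g,v)$ and $W(u)=2\cosh(u/2)/\cosh\kappa u$. Let $\nu$ be the measure on $(0,\infty)$ that is the sum of $(1-e^{-2u})^{-1}du$ and of a mass $\log p$ at each point $k\log p$ with $k\ge2$.

\begin{Prop}\label{main}
For every admissible kernel,
\begin{align*}
-\iint\psi(v)\psi(v')W(v-v')\,dv\,dv'\le{}&(M+2\sup Y)\log d_L\\
&+n_L\left\{\int_0^\infty\frac{M-D(u)/\cosh\kappa u}{2\sinh(u/2)}\,du+\int Y\,d\nu-c_0M\right\}.
\end{align*}
\end{Prop}

\begin{proof}
Sum \eqref{weil} over $\chi$, with $F=F_\chi$. By Lemma \ref{zeros} the total is nonnegative. The pole contributes the double integral, and Lemma \ref{cond} bounds the conductor terms. By \eqref{orth} the prime ideals contribute $\mathcal P$, which Lemma \ref{primes} bounds. For $u\ge0$, \eqref{orth} and \eqref{sharp} give
$$[E:\Q]\sum_\chi\chi(1)F_\chi(u)=\frac{n_L\Phi(1,u)}{\cosh\kappa u}\ge n_L\left\{\frac{D(u)}{\cosh\kappa u}-\frac{e^{u/2}}2Y(u)\right\}$$
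and
$$\sum_\omega\sum_\chi\chi(c_\omega)F_\chi(u)\ge-n_L\frac{e^{u/2}}2Y(u).$$
It remains to note that
$$\frac{e^{u/2}}{4\sinh(u/2)}+\frac{e^{u/2}}{4\cosh(u/2)}=\frac1{1-e^{-2u}}.\qedhere$$
\end{proof}

\section{The kernel function}\label{S5}

In this section and the next we take $H=G$ and $\kappa=0$, as Theorem III allows. Thus $m=|G|$. For $w\ge0$ put
$$z(w)=\sinh^2\frac w2,\qquad h(w)=\sinh w-w,\qquad q(w)=\int_0^w(1-e^{-v})^2dv .$$
Let $r_g,s_g\ge0$ $(g\in G)$ be numbers such that
\begin{gather}
r_{\sigma g}+s_g\le\log\cN(\sigma)\quad\text{whenever }r_{\sigma g}>0\text{ and }s_g>0,\label{adm}\\
\sum_gz(r_g)=\sum_gz(s_g).\label{bal}
\end{gather}
The symbol $\sum_w$ will denote summation over the $2m$ numbers $r_g$ and $s_g$. We take
$$\Psi(g,v)=\begin{cases}\sqrt2\sinh(v/2)&\text{if }-s_g\le v\le r_g,\\0&\text{otherwise.}\end{cases}$$
This kernel is admissible by \eqref{adm}, and $M=\sum_wh(w)$. By \eqref{bal} we have $\int\psi(v)\cosh(v/2)\,dv=0$, while $\int\psi(v)\sinh(v/2)\,dv=M/\sqrt2$. The addition formula for $\cosh$ now gives
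\begin{equation}\label{pole}
\iint\psi(v)\psi(v')W(v-v')\,dv\,dv'=-M^2 .
\end{equation}
Put
$$Q=\max_{\sigma\in G}\sum_g\sqrt{q(r_{\sigma g})q(s_g)}.$$
For $y>1$ put
$$B_1(y)=\int_y^{y^2}\frac{t-y}{t^2-1}\,dt,\qquad B_2(y)=\sum_{p^k\le y^2,\ k\ge2}\Bigl(1-\frac y{p^k}\Bigr)_+\log p,$$
$$\Delta(y)=\log\frac y{y-1}+\frac{\log y+2B_1(y)+2B_2(y)}{y-1}.$$

\begin{Lem}\label{reduce}
We have $\sup Y\le Q$ and
$$\int_0^\infty\frac{M-D(u)}{2\sinh(u/2)}\,du+\int Y\,d\nu\le\sum_w\int_0^w\{\log4+\Delta(e^v)\}h'(v)\,dv .$$
\end{Lem}

\begin{proof}
We have
$$2e^{-u/2}X(\sigma,u)=\sum_g\int(1-e^{-v})(1-e^{v-u})\,dv,$$
where the integral runs over $0\le v\le r_{\sigma g}$, $0\le u-v\le s_g$. The Cauchy--Schwarz inequality gives $Y\le Q$. Next split each integral at $v=u/2$, and replace $v$ by $u-v$ in the lower part. This gives
$$Y(u)\le\sum_w\int_0^w\mathbf 1_{v\le u\le2v}\,(1-e^{-v})(1-e^{v-u})\,dv .$$
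Write $y=e^v$, so that $h'(v)=2\sinh^2(v/2)=(y-1)^2/(2y)$. Integrating against $\nu$, we get
$$\int Y\,d\nu\le\sum_w\int_0^w\frac{2B_1(y)+2B_2(y)}{y-1}\,h'(v)\,dv .$$

For the other integral we have
$$M-D(u)=\sum_w\int_0^w\left\{1-\frac{\sinh((v-u)_+/2)}{\sinh(v/2)}\right\}h'(v)\,dv .$$
Divide the expression in braces by $2\sinh(u/2)$ and integrate over $u>0$. The result is
$$\frac12\int_0^v\Bigl(\coth\frac v2-\tanh\frac u4\Bigr)du+\int_v^\infty\frac{du}{2\sinh(u/2)}
=\frac v2\coth\frac v2+\log\frac2{\sinh(v/2)},$$
which equals $\log4+\log\frac y{y-1}+\frac{\log y}{y-1}$.
\end{proof}

\begin{Lem}\label{numer}
For every $w\ge0$ we have $\int_0^w\Delta(e^v)h'(v)\,dv\le3h(w)+\frac1{80}$.
\end{Lem}

\begin{proof}
Let $1<y<2$. Then $B_2(y)=0$. Since $\frac{t-y}{t-1}\le\frac y{y+1}$ for $y\le t\le y^2$, we have $B_1(y)\le\frac y{y+1}\log y\le\frac{y-1}2$. Using $\log x\le x^2/(2e)$ we obtain
$$\Delta(y)-3\le\log\frac y{e(y-1)}\le\frac{y^2}{2e^3(y-1)^2}.$$
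The integral of the right side against $h'(v)\,dv$ over $0<v<\log2$ is $1/(4e^3)<1/80$.

It is now enough to prove that $\Delta(y)\le3$ for $y\ge2$. In this range $(y-1)\log\frac y{y-1}\le1-\frac1{2y}$, and
$$B_1(y)\le\int_y^{y^2}\frac{t-y}{t^2}\,dt+\frac43\int_y^\infty\frac{t-y}{t^4}\,dt=\log y-1+\frac1y+\frac2{9y^2}.$$
Hence $(y-1)\Delta(y)\le3\log y-1+2/y+2B_2(y)$, and it suffices to show that
\begin{equation}\label{B2}
2B_2(y)\le\phi(y),\qquad\text{where }\phi(y)=3y-3\log y-2-\frac2y .
\end{equation}
The function $\phi$ is increasing. The function $B_2$ is nonincreasing apart from its jumps at the points $y^2=p^k$. So for $2\le y<9$, \eqref{B2} follows from this table.
$$\begin{array}{c|ccccccccc}
y^2&4&8&9&16&25&27&32&49&64\\\hline
2B_2(y)<&0.70&1.31&2.68&2.96&5.03&6.68&7.49&9.81&10.19\\
\phi(y)>&0.92&2.65&3.03&5.34&7.77&8.25&9.41&12.87&15.51
\end{array}$$
Let $y\ge9$. Rosser and Schoenfeld \cite[Theorem 13]{RS} proved that
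\begin{equation}\label{RS}
\sum_{p^k\le x,\ k\ge2}\log p<1.43\sqrt x\qquad(x>0).
\end{equation}
Therefore
$$B_2(y)<1.43y-\sum_{p^k\le81,\ k\ge2}\min\Bigl(1,\frac9{p^k}\Bigr)\log p<1.43y-4.5 .$$
As $0.14y-3\log y>-6.2$ for all $y>0$, we get $\phi(y)-2B_2(y)>7-6.2-\frac29>0$.
\end{proof}

\begin{Prop}\label{Mbound}
Assume \eqref{adm} and \eqref{bal}. If $M\ge m$, then
$$M\le\Bigl(1+\frac{2Q}M\Bigr)\log d_L+0.61\,n_L .$$
\end{Prop}

\begin{proof}
Note that $3+\log4-c_0<0.585$. Proposition \ref{main}, \eqref{pole}, and Lemmas \ref{reduce} and \ref{numer} give
$$M^2\le(M+2Q)\log d_L+n_L\Bigl(0.585M+\frac m{40}\Bigr).$$
Now divide by $M$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S6}

Let $\alpha$ and $\beta$ be as in Theorem \ref{T2}. We may assume that neither vanishes identically. For $t>0$ put
$$r_g=\log\max\{1,\beta(g)/t\},\qquad s_g=\log\max\{1,t\alpha(g^{-1})\}.$$
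Then \eqref{adm} holds. The difference of the two sides of \eqref{bal} is continuous in $t$, positive for small $t$, and negative for large $t$. We fix $t$ so that \eqref{bal} holds. Clearly
\begin{equation}\label{ab}
\sum_g\beta(g)\le t\sum_ge^{r_g},\qquad\sum_g\alpha(g)\le t^{-1}\sum_ge^{s_g}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $R=\frac12\sum_we^w$. By \eqref{ab}, the product to be bounded is at most $R^2$. We claim that
$$M\le\log d_L+2Q+0.61n_L .$$
This is clear if $M\le\log d_L+0.61n_L$. Otherwise $M$ exceeds both $\log d_L$ and $n_L$, and the claim follows from Proposition \ref{Mbound}.

Since $q(w)\le w$, we have $2Q\le\sum_ww$. Since $h(w)\ge\frac12(e^w-1)-w$, we have $R\le M+m+\sum_ww$. By Jensen's inequality and $m\le n_L$,
$$\sum_ww\le2m\log\frac Rm\le2n_L\log x,\qquad\text{where }x=1+\frac R{n_L}.$$
Together these give
\begin{equation}\label{x}
x-1\le\lambda_L+1.61+4\log x .
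\end{equation}
As $4\log x\le\frac x2+4.32$, it follows that $x\le2\lambda_L+14$. We insert this on the right of \eqref{x} and use $1.61<4\log\frac32$. The result is $R/n_L\le\lambda_L+4\log(3\lambda_L+21)$.
\end{proof}

From now on $\beta=\cN$, and $\alpha$ is the indicator function of $1$. Then $s_g=0$ for $g\ne1$. Since $\cN\ge2$, \eqref{bal} forces $t>1$, and we write $s=s_1=\log t$. Fix an integer $k\ge m$, define $r>0$ by $kz(r)=z(s)$, and put
$$a=\frac{h(r)}{z(r)}+\frac{h(s)}{z(s)},\qquad b=\frac1{(1-e^{-r})(1-e^{-s})}.$$

\begin{Lem}\label{last}
Suppose that $\sum_g\cN(g)>(c\log d_L)^2$, where $c>0$. Then
\begin{equation}\label{lower}
\frac{c\log d_L}k<\Bigl(\sqrt{z(r)}+\sqrt{z(r)+1}\Bigr)\Bigl(\sqrt{z(r)}+\sqrt{z(r)+1/k}\Bigr).
\end{equation}
If moreover $az(r)\ge1$, then
\begin{equation}\label{final}
a<\frac{4b}c\Bigl(1+\frac{2q(s)}{az(s)}\Bigr)+\frac{0.61n_L}{z(s)}.
\end{equation}
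\end{Lem}

\begin{proof}
As functions of $z=z(w)$, the quantities $e^w$ and $h(w)$ are concave and convex respectively. Indeed $e^w=1+2z+2\sqrt{z^2+z}$ and $dh/dz=2\tanh(w/2)$. Append $k-m$ zeros to the numbers $r_g$. Then \eqref{bal}, \eqref{ab}, and Jensen's inequality give
$$\sum_g\cN(g)\le ke^{r+s},\qquad M\ge kh(r)+h(s)=az(s).$$
The square root of $ke^{r+s}$ equals $4bz(s)$, and it also equals $k$ times the right side of \eqref{lower}. This proves \eqref{lower}, and shows that $\log d_L<4bz(s)/c$.

By \eqref{bal} every $r_g$ is at most $s$, so $Q\le q(s)$. If $az(r)\ge1$, then $M\ge k\ge m$, and \eqref{final} follows from Proposition \ref{Mbound} on dividing by $z(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By the convexity just noted, $a$ increases with $r$ and with $s$. Plainly $b$ decreases with both. If $z(s)\ge2.4$, then $q(s)>1$, so $q'(s)/q(s)<1<z'(s)/z(s)$. Thus $q(s)/z(s)$ is decreasing in this range.

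The least values of $d_L$ in degrees $3,4,5,6$ are $23$, $117$, $1609$, $9747$, and a cyclic cubic field has $d_L\ge49$. (See \cite{Od}.) For $n\ge7$, Minkowski's bound $(\pi/4)^n(n^n/n!)^2$ exceeds $117^{n/4}$. Hence $4\lambda_L\ge\log117$ whenever $n_L\ge4$.

Suppose that the first assertion fails, and apply Lemma \ref{last} with $c=4$. In the following table, the bounds for $z(r)$ and $z(s)$ come from \eqref{lower}. The last four rows then follow by monotonicity.
$$\begin{array}{r|cccc}
&n_L\ge4&n_L=m=3&n_L=3,\ m=1&n_L=2,\ d_L\ge23\\\hline
k=&n_L&3&1&2\\
4k^{-1}\log d_L>&4.76&5.18&12.54&6.27\\
z(r)>&0.9&0.99&2.6&1.2\\
z(s)>&3.6&2.97&2.6&2.4\\
a>&2.51&2.49&2.77&2.49\\
b<&1.307&1.304&1.185&1.289\\
q(s)/z(s)<&0.393&0.427&0.451&0.464\\
0.61n_L/z(s)<&0.678&0.617&0.704&0.509
\end{array}$$
In every column $az(r)\ge1$, and the right side of \eqref{final} is less than $2.4$. This contradicts $a>2.49$.

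There remain the quadratic fields with $d_L<23$. Their least split and inert primes are as follows.
{\small
$$\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|rrrrrrrrrrrrrr}
\text{discriminant}&-3&-4&5&-7&-8&8&-11&12&13&-15&17&-19&-20&21\\\hline
\text{split}&7&5&11&2&3&7&3&11&3&2&2&5&3&5\\
\text{inert}&2&3&2&3&5&3&2&5&2&7&3&2&11&2
\end{array}$$}
Whether $K=\Q$ or $K=L$, the sum is at most $16<16(\log3)^2$. This proves the first assertion.

Suppose that $\sum_g\cN(g)>3(\log d_L)^2$ along an infinite sequence of distinct fields $L$. By Theorem \ref{T2}, $\lambda_L$ is bounded, so $n_L\to\infty$ by Hermite's theorem. Under ERH, Serre's bound gives $\liminf\lambda_L\ge c_0$. (See \cite{Od}.) Apply Lemma \ref{last} with $c=\sqrt3$ and $k=n_L$. Since $\sqrt3c_0>6.5>e^2-1$, \eqref{lower} shows that eventually $r>2$. Hence $s\to\infty$, so that $h(s)/z(s)\to2$ and $q(s)/z(s)\to0$. Eventually, then, $a>3.17$, while the right side of \eqref{final} is less than $3.12$. This is again a contradiction.
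\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For $d_L\ge9$ we have $4\log d_L<d_L$. The fields with $d_L\le8$ are covered by the last table.
\end{proof}

\section{Proof of Theorem \ref{T3}}

The $L$-function of a nontrivial irreducible character of $H$ is here a Hecke $L$-function of a nontrivial character, so it is entire. Proposition \ref{main} therefore applies with $\kappa=\theta-\frac12$. Put $\eta=1-\theta$ and
$$H'=\{g\in H\mid\cN(g)\ge8\},\qquad T^2=\sum_{g\in H'}\cN(g)^{2\eta}.$$
The elements outside $H'$ contribute at most $8m\ll\log d_L$ to the sum in the theorem. So we may assume that $H'$ is not empty, whence $T\ge1$, and we must show that $T\ll\log d_L$. We take
$$\Psi(g,v)=\begin{cases}
\cN(g)^\eta&\text{if $g\in H'$ and }\log\cN(g)-2\le v\le\log\cN(g)-1,\\
-T&\text{if $g=1$ and }-1\le v<0,\\
0&\text{otherwise.}\end{cases}$$
Then $M=2T^2$ and $D(u)=M(1-u)_+$. So the integral involving $D$ in Proposition \ref{main} is $O(T^2)$.

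The function $X(\sigma,u)$ vanishes unless $\sigma\in H'$ and $\log\cN(\sigma)-2<u<\log\cN(\sigma)$, and it is at most $T\cN(\sigma)^\eta\min(1,u)$. Hence the kernel is admissible, and
$$Y(u)\ll Te^{(2\eta-1)u}\min(1,u),\qquad Y(u)=0\ \text{ if }e^{\eta u}>T .$$
In particular $\sup Y\ll T$. By \eqref{RS},
$$\int Y\,d\nu\ll T\sum_{j\ge0,\ e^{\eta j}\le T}e^{(2\eta-1/2)j}\ll T^2 .$$
Indeed the sum is bounded if $\eta\le\frac18$, and for $\eta>\frac18$ we use $2\eta-\frac12\le\eta$. Thus the right side of Proposition \ref{main} is $O(T^2\log d_L)$.

For the left side we use $e^{\eta|u|}\le W(u)\le2e^{\eta|u|}$. The part of the double integral in which $v$ and $v'$ have opposite signs is at most
$$-2T\sum_{g\in H'}\cN(g)^\eta\,e^{\eta(\log\cN(g)-2)}\le-\frac2eT^3 .$$
The remaining part is at most
$$4T^2+4\sum_{g,g'\in H'}\max\{\cN(g),\cN(g')\}^{2\eta}\le4(2m+1)T^2 .$$
Since $m\ll\log d_L$, we conclude that $T^3\ll T^2\log d_L$. This proves Theorem \ref{T3}.\qed

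\end{document}
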